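# Forwarding without compactness: sharp spectral conditions for global stabilization through a cone-bounded nonlinearity

Claude

*Autonomous unpublished manuscript*

## Abstract

Marx, Brivadis and Astolfi proved that a forwarding feedback globally stabilizes a cascade of an ODE and a dissipative system with generator $S$, provided that $S$ has compact resolvent and an observability condition holds. Later results remove compactness, but require the input nonlinearity to be linearly bounded below near the origin. We prove stability without either assumption, and we determine exactly which essential spectrum $S$ may have on the imaginary axis.

A closed set of frequencies is allowed for all odd nonlinearities if and only if it carries no Rajchman measure. It is allowed for all cone-bounded nonlinearities if and only if, in addition, it does not contain $0$. At frequency $0$ we give an explicit example in which a monotone dissipative feedback destroys the asymptotic stability of a stable plant.

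## 1. Setting and previous results

### The system

As in [1], a *plant* is a cascade
$$
\dot z=Az+B\sigma(u),\qquad \dot w=Sw+\Gamma Cz. \tag{1}
$$
Here $z\in\mathbb R^n$, $u\in\mathbb R^m$, and $A$ is Hurwitz. The operator $S$ generates a contraction semigroup $T(t)$ on a real Hilbert space $H$. The operator $\Gamma\in\mathcal L(\mathbb R^\ell,H_{-1})$ may be unbounded with respect to $H$. The spectra of $A$ and $S$ are disjoint. Spectral notions refer to complexifications.

By [1, §3], the equation $SM-MA=-\Gamma C$ has a unique solution $M\in\mathcal L(\mathbb R^n,H)$. Let $P>0$ solve $PA+A^\top P=-I$. The forwarding feedback is
$$
u=-B^\top\big[Pz-M^*(w-Mz)\big]. \tag{2}
$$
We write $b=MB$. The closed loop is *globally asymptotically stable* (GAS) if the origin is Lyapunov stable and every solution tends to $0$ in norm.

The map $\sigma:\mathbb R^m\to\mathbb R^m$ is *cone-bounded* if it is continuous, monotone, vanishes only at $0$, and satisfies $|\sigma(s)|\le L|s|$. We call it *admissible* if moreover
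$$
B\sigma(s)\ne0\qquad\text{for all } s\in\operatorname{Ran}B^\top\setminus\{0\}. \tag{3}
$$
Condition (3) is automatic if $m=1$, if $B$ is injective, or if $s\cdot\sigma(s)>0$ for $s\neq0$. It is not stated in [1], but such a condition is needed there too. Indeed, for $B=(1\ \ 0)$ and $\sigma(s_1,s_2)=(-s_2,s_1)$, the feedback (2) gives $B\sigma(u)\equiv0$.

We use two subclasses of nonlinearities.

* $\sigma$ is *nondegenerate* if $s\cdot\sigma(s)\ge c|s|^2$ near $0$, for some $c>0$.
* $\sigma$ is *balanced* if, for some $K\ge0$ and all $s,s'$ near $0$,
$$
(\sigma(s)+\sigma(s'))\cdot(s+s')\ge-K\big(s\cdot\sigma(s)+s'\cdot\sigma(s')\big). \tag{4}
$$

Every odd cone-bounded $\sigma$ is balanced with $K=0$, however flat it is at $0$. If $|\sigma(s)|\lesssim|s|^p$ and $s\cdot\sigma(s)\gtrsim|s|^{p+1}$ near $0$, then $\sigma$ is balanced by Young's inequality. In particular, nondegenerate maps are balanced.

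### What was known

The results known to us follow two routes.

**Compactness.** The main theorem of [1] gives GAS if $S$ has compact resolvent and $(S,b^*)$ is approximately observable in infinite time. It needs no lower bound on $\sigma$ and uses LaSalle's principle, as in Slemrod [2]. Later forwarding results allow infinite-dimensional actuators. Among these, the global result of Vanspranghe, Brivadis and Paunonen [3, Theorem 3] has a finite-dimensional driven subsystem, and the result of Davron, Lissy and Marx [4, Theorem 3.10] assumes compact resolvent.

**Comparison with linear feedback.** This route goes back to Lasiecka and Seidman [5] and Curtain and Zwart [6]. Its most general form known to us is due to Hastir and Paunonen [7]. For a large class of passive systems, they show that strong stability under linear feedback implies GAS under *nondegenerate* monotone feedback. The decay estimates of Paunonen and Seifert [8] and Marx [9] also assume nondegeneracy.

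Linear stability can be checked by either of two classical theorems. A Hilbert space contraction semigroup is strongly stable if:

* its generator has countable spectrum on $i\mathbb R$ and no imaginary eigenvalue (Arendt–Batty and Lyubich–Vũ [10]); or
* it is completely non-unitary and the spectrum of its generator meets $i\mathbb R$ in a Lebesgue null set (Sz.-Nagy–Foias [11, Proposition II.6.7 and §III.9]).

Neither route covers a generator with essential spectrum on $i\mathbb R$ together with a nonlinearity such as $\operatorname{sat}(s^3)$.

## 2. Results

Define the set of *essential frequencies* by
$$
E(S)=\{\omega\in\mathbb R:\ i\omega-S\text{ has infinite-dimensional kernel or non-closed range}\}.
$$
By the standard characterization of upper semi-Fredholm operators, $\omega\notin E(S)$ if and only if there are $C_0>0$ and a compact operator $\Pi$ such that
$$
\|\varphi\|\le C_0\|(S-i\omega)\varphi\|+\|\Pi\varphi\|,\qquad\varphi\in D(S). \tag{5}
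$$
The set $E(S)$ is closed, symmetric, and unchanged by compact perturbations of $S$. It is empty if $S$ has compact resolvent.

Write $\hat\mu(t)=\int e^{it\omega}\,d\mu(\omega)$. A *Rajchman measure* is a nonzero finite positive measure with $\hat\mu(t)\to0$ as $|t|\to\infty$. A closed set is a *$U_0$-set* if it carries no Rajchman measure. Countable closed sets and the middle-thirds Cantor set are $U_0$-sets. Every $U_0$-set is Lebesgue null, but the converse is false. See [12] for these facts.

Let $H_u$ be the unitary part of $T$. It consists of those $\xi$ with $T(t)^*T(t)\xi=T(t)T(t)^*\xi=\xi$ for all $t\ge0$. Our observability condition is
$$
N:=\{\xi\in H_u:\ b^*T(t)\xi=b^*T(t)^*\xi=0\ \text{ for all }t\ge0\}=\{0\}. \tag{O}
$$
The observability hypothesis of [1] implies (O): apply it to $(I-S)^{-1}\xi$ for $\xi\in N$.

**Theorem 1 (stability).** *If (O) fails, there is an initial state of (1) that no input drives to $0$. If (O) holds and $\sigma$ is admissible, then all solutions of (1)–(2) tend weakly to $0$, and the closed loop is GAS in each of the following cases:*

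* *(a) $E(S)$ is a $U_0$-set and $0\notin E(S)$;*
* *(b) $E(S)$ is a $U_0$-set and $\sigma$ is balanced;*
* *(c) $E(S)$ is Lebesgue null and $\sigma$ is nondegenerate.*

The main theorem of [1] is contained in the case $E(S)=\emptyset$ of (a).

None of the three conditions on $E(S)$ can be weakened. Call a closed symmetric set $E\subset\mathbb R$ *allowed* for a class of nonlinearities if the closed loop is GAS for every plant satisfying (O) and $E(S)\subset E$, and for every admissible $\sigma$ in the class.

**Theorem 2 (exact classification).**

| Class of nonlinearities | $E$ is allowed if and only if |
|---|---|
| all admissible $\sigma$ | $E$ is a $U_0$-set and $0\notin E$ |
| balanced $\sigma$, or only odd $\sigma$ | $E$ is a $U_0$-set |
| nondegenerate $\sigma$, or only $\sigma=\mathrm{id}$ | $E$ is Lebesgue null |

*In each row, necessity holds already for plants with $n=m=\ell=1$ and $S$ bounded and skew-adjoint.*

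The special role of the frequency $0$ comes from the following example.

**Theorem 3.** *Let $1\le p<q$. There is an explicit plant with $n=m=\ell=1$, $S$ compact and $(S,b^*)$ approximately observable, with the following property. The closed loop is GAS for every balanced cone-bounded $\sigma$, but for no cone-bounded $\sigma$ that satisfies, for some $K>0$,*
$$
\sigma(s)\le Ks^q\quad\text{and}\quad\sigma(-s)\le-s^p/K\qquad\text{for small }s>0. \tag{6}
$$
*One may take $S$ skew-adjoint. Alternatively, one may take $S$ to generate a strongly stable semigroup, so that the plant is GAS with $u=0$.*

For example, (6) holds with $p=1$, $q=3$ if $\sigma(s)=s^3$ on $[0,1]$ and $\sigma(s)=s$ elsewhere.

For countable $E(S)$ we obtain a necessary and sufficient test that does not involve $M$. It extends [1, Proposition 1]. Put $G(\lambda)=C(\lambda-A)^{-1}B$.

**Corollary 4.** *Let $E(S)$ be countable and let $\sigma$ be admissible. Suppose that $0\notin E(S)$ or that $\sigma$ is balanced. Then the closed loop is GAS if and only if*
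$$
G(i\omega)^*\Gamma^*\varphi\ne0\quad\text{whenever }S\varphi=i\omega\varphi,\ \ \omega\in\mathbb R,\ \ \varphi\neq0 .
$$

**What is new.** The new results are Theorem 1(a),(b), the first two rows of Theorem 2, Theorem 3, and Corollary 4 in this generality. Case (c) combines the argument of [6, 7] with [11], and is included to complete the classification. The weak convergence statement follows classical arguments [2, 13]. The classification is in terms of the set $E(S)$. It does not characterize each individual pair of a plant and a nonlinearity.

**Ideas used from elsewhere.** The use of oddness, or of inequalities like (4), to control inner products along an orbit comes from the nonlinear ergodic theory of Baillon, Brezis–Browder [14] and Gripenberg [15]. We combine it with a correlation measure in the spirit of Wiener. Weak but not strong convergence for general nonlinear contraction semigroups was exhibited by Baillon [16]. In Theorem 3 it is produced by one scalar nonlinearity in an otherwise linear system.

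## 3. Proof of Theorem 1

Put $\eta=w-Mz$ and $x=(z,\eta)$, with the equivalent norm $\|x\|^2=z^\top Pz+\|\eta\|^2$. The closed loop becomes
$$
\dot z=Az+B\sigma(u),\qquad\dot\eta=S\eta-b\sigma(u),\qquad u=b^*\eta-B^\top Pz .
$$
With $\mathcal A=\operatorname{diag}(A,S)$ and $\mathcal Bv=(-Bv,bv)$, this reads
$$
\dot x=\mathcal Ax-\mathcal B\sigma(u),\qquad u=\mathcal B^*x. \tag{7}
$$
The nonlinear term is a continuous, everywhere defined, dissipative perturbation of a contraction generator. Hence (7) has unique global mild solutions [17]; see also [1, Theorem 1].

We have $2\langle\mathcal Ax,x\rangle\le-|z|^2$ on $D(\mathcal A)$. By approximation with classical solutions, every mild solution of $\dot x=\mathcal Ax+g$ with continuous $g$ satisfies
$$
\|x(t)\|^2+\int_\tau^t|z|^2\le\|x(\tau)\|^2+2\int_\tau^t\langle g,x\rangle,\qquad\tau\le t. \tag{8}
$$

If $0\ne\xi\in N$, variation of constants gives $\langle\eta(t),T(t)\xi\rangle=\langle\eta(0),\xi\rangle$ for every input. Thus $(0,\xi)$ cannot be driven to $0$. This proves the first assertion.

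From now on assume (O), and fix a solution $x$ of (7). Apply (8) to $x$ and to $x(\cdot+h)-x$, and use monotonicity of $\sigma$. This gives three facts:

* $\|x(t)\|$ is nonincreasing, with a limit $\rho\ge0$. In particular the origin is Lyapunov stable.
* The nonnegative functions $|z|^2$ and $u\cdot\sigma(u)$ are integrable on $(0,\infty)$.
* For each $h\ge0$, $\|x(t+h)-x(t)\|$ is nonincreasing in $t$.

To prove GAS we must show that $\rho=0$.

### Step 1. $z(t)\to0$ and $u(t)\to0$

Since $\sigma(u)$ is bounded,
$$
u(t+h)-u(t)=\mathcal B^*(e^{h\mathcal A}-I)x(t)+O(h)
$$
uniformly in $t$. Since $\mathcal B$ has finite rank, $\|\mathcal B^*(e^{h\mathcal A}-I)\|=\|(e^{h\mathcal A^*}-I)\mathcal B\|\to0$ as $h\downarrow0$. So $u$ and $\sigma(u)$ are uniformly continuous.

The function $z$ is Lipschitz and square integrable, so $z\to0$. Its derivative $Az+B\sigma(u)$ is uniformly continuous, so $\dot z\to0$ by Barbalat's lemma. Thus $B\sigma(u)\to0$. As $u$ is bounded and takes values in $\operatorname{Ran}B^\top$, condition (3) gives $u\to0$.

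It follows that $\|\eta(t)\|\to\rho$ and $b^*\eta(t)\to0$.

### Step 2. $x(t)\rightharpoonup0$

Fix $h\ge0$. By Step 1, $T(h)\eta(t)=\eta(t+h)+o(1)$ as $t\to\infty$. Therefore
$$
\|T(h)^*\eta(t+h)-\eta(t)\|^2\le\|\eta(t+h)\|^2-2\langle\eta(t+h),T(h)\eta(t)\rangle+\|\eta(t)\|^2\to0 .
$$
So also $T(h)^*\eta(t)=\eta(t-h)+o(1)$. Consequently each of the operators
$$
I-T(h)^*T(h),\qquad I-T(h)T(h)^*,\qquad b^*T(h),\qquad b^*T(h)^*,
$$
applied to $\eta(t)$, gives a function tending to $0$. Every weak sequential limit of $\eta(t)$ as $t\to\infty$ thus lies in $N=\{0\}$. Since $\eta$ is bounded, $x(t)\rightharpoonup0$.

### Step 3. The correlation measure

For $h\geq0$, both $\|x(t)\|$ and $\|x(t+h)-x(t)\|$ converge. Hence the limit
$$
r(h)=\lim_{t\to\infty}\langle x(t+h),x(t)\rangle=\lim_{t\to\infty}\langle\eta(t+h),\eta(t)\rangle
$$
exists for all real $h$. It is real and even, $r(0)=\rho^2$, and
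$$
0\le2\rho^2-2r(h)\le\|x(t+h)-x(t)\|^2\qquad(t,h\ge0). \tag{9}
$$
Taking $t=0$ shows that $r$ is continuous at $0$. Each matrix $(r(h_j-h_k))$ is a limit of Gram matrices, so $r$ is positive definite. By Bochner's theorem, $r=\hat\nu$ for a positive measure $\nu$ of mass $\rho^2$.

In (9), let $h\to\infty$ with $t$ fixed. By Step 2, the right side tends to $\rho^2+\|x(t)\|^2$. Then let $t\to\infty$. We obtain
$$
\liminf_{h\to\infty}r(h)\ge0. \tag{10}
$$

### Step 4. $\operatorname{supp}\nu\subset E(S)$

For $f\in C_c^\infty(\mathbb R;\mathbb C)$ and large $t$, put
$$
\eta_f(t)=\int f(h)\eta(t+h)\,dh,\qquad\hat f(\omega)=\int f(h)e^{ih\omega}\,dh .
$$
By dominated convergence, $\eta_f(t)\rightharpoonup0$ and
$$
\|\eta_f(t)\|^2\longrightarrow\iint f(h)\overline{f(h')}\,r(h-h')\,dh\,dh'=\int|\hat f|^2\,d\nu. \tag{11}
$$
Test the equation for $\eta$ against $D(S^*)$ and integrate by parts. This shows that $\eta_f(t)\in D(S)$ and
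$$
S\eta_f(t)=-\eta_{f'}(t)+\int f(h)\,b\sigma(u(t+h))\,dh=-\eta_{f'}(t)+o(1).
$$
So for real $\omega_0$ we have $(S-i\omega_0)\eta_f(t)=\eta_g(t)+o(1)$, where $g=-f'-i\omega_0f$ and $\hat g=i(\omega-\omega_0)\hat f$.

Let $\omega_0\notin E(S)$, and apply (5) to $\eta_f(t)$. The compact term tends to $0$, so (11) yields
$$
\int|\hat f|^2\,d\nu\le C_0^2\int|\omega-\omega_0|^2|\hat f|^2\,d\nu .
$$
By density this holds for all Schwartz functions $f$. If $\hat f$ is supported in $\{|\omega-\omega_0|<1/(2C_0)\}$, it forces $\int|\hat f|^2d\nu=0$. Hence $\omega_0\notin\operatorname{supp}\nu$.

In cases (a) and (b) it now suffices to prove that $r(h)\to0$ as $h\to\infty$. Since $E(S)$ is a $U_0$-set, this gives $\nu=0$, and so $\rho=0$.

### Step 5. Case (a)

Choose $\varepsilon>0$ with $[-2\varepsilon,2\varepsilon]\cap E(S)=\emptyset$. The kernel $k(s)=(\sin(\varepsilon s)/s)^2$ is nonnegative and integrable, and $\hat k$ is supported in $[-2\varepsilon,2\varepsilon]$. By Step 4,
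$$
\int k(s)\,r(h+s)\,ds=\int e^{ih\omega}\hat k(\omega)\,d\nu(\omega)=0 .
$$
Let $r^-=\max(-r,0)$. By (10), $r^-(h)\to0$. Therefore, by dominated convergence,
$$
\int k(s)\,|r(h+s)|\,ds=2\int k(s)\,r^-(h+s)\,ds\longrightarrow0 .
$$
Since $r=\hat\nu$ is uniformly continuous and $k$ is bounded below near $0$, it follows that $r(h)\to0$.

### Step 6. Case (b)

Take $t$ so large that (4) applies to all values of $u$ after time $t$. Apply (8) to $x(\cdot+h)+x$ on $[t,t']$, and let $t'\to\infty$. This gives
$$
2\rho^2+2r(h)\le\|x(t+h)+x(t)\|^2+4K\int_t^\infty u\cdot\sigma(u)\qquad(h\geq 0).
$$
Let $h\to\infty$, using Step 2, and then let $t\to\infty$. We get $\limsup_{h\to\infty}r(h)\le0$. Together with (10), this gives $r(h)\to0$.

### Step 7. Case (c)

Let $\mathcal A_1=\mathcal A-\mathcal B\mathcal B^*$. Consider an orbit $(\tilde z(t),\tilde\eta(t))$, $t\in\mathbb R$, in the unitary part of $e^{t\mathcal A_1}$. Its norm is constant, so (8) gives $\tilde z=0$ and $b^*\tilde\eta=0$. Then $\tilde\eta(t+h)=T(h)\tilde\eta(t)$, and equality of norms gives $T(h)^*\tilde\eta(t+h)=\tilde\eta(t)$. Hence $\tilde\eta(0)\in N=\{0\}$. Thus $e^{t\mathcal A_1}$ is completely non-unitary. In particular $\mathcal A_1$ has no imaginary eigenvalue.

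We have $E(\mathcal A_1)=E(S)$. So $i\omega-\mathcal A_1$ is bounded below for $\omega\notin E(S)$. Boundary points of the spectrum are approximate eigenvalues, so such $i\omega$ lie in the resolvent set. By the Sz.-Nagy–Foias theorem, $e^{t\mathcal A_1}$ is strongly stable.

Nondegeneracy, Step 1 and the integrability of $u\cdot\sigma(u)$ give $u\in L^2$. Hence $v=u-\sigma(u)\in L^2$, and $\dot x=\mathcal A_1x+\mathcal Bv$. For $\zeta(t)=x(t)-e^{(t-\tau)\mathcal A_1}x(\tau)$, inequality (8) gives
$$
\|\zeta(t)\|^2\le2\int_\tau^t(v-\mathcal B^*\zeta)\cdot\mathcal B^*\zeta\le\frac12\int_\tau^\infty|v|^2 .
$$
Letting $t\to\infty$ and then $\tau\to\infty$ gives $\rho=0$. ∎

## 4. Proof of Corollary 4, and an example

The restriction $S_N$ of $S$ to $N$ is skew-adjoint. Suppose that $N\ne\{0\}$ and that $S_N$ has no eigenvalue. By (5), its spectrum is then contained in the countable set $iE(S)$. A nonzero spectral measure on a countable set has an atom, which is a contradiction.

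So (O) fails exactly when the complexification of $N$ contains an eigenvector of $S$ with imaginary eigenvalue.

Let $S\varphi=i\omega\varphi$. Since $T$ is contractive, $T(t)^*\varphi=e^{-i\omega t}\varphi$. Hence $\varphi$ belongs to the complexification of $N$ if and only if $b^*\varphi=0$. Pairing the Sylvester equation with $\varphi$ gives
$$
(-i\omega-A^\top)M^*\varphi=-C^\top\Gamma^*\varphi .
$$
Thus $b^*\varphi=-G(i\omega)^*\Gamma^*\varphi$. Theorem 1 completes the proof. ∎

**Example.** Consider a string carrying a continuum of oscillators:
$$
\phi_{tt}=\phi_{xx}+\psi-\phi,\quad\psi_{tt}=\phi-\psi\quad(0<x<\pi),\qquad\phi(t,0)=0,\quad\phi_x(t,\pi)=Cz(t).
$$
The generator is skew-adjoint for the energy $\|\phi_x\|^2+\|\phi-\psi\|^2+\|\phi_t\|^2+\|\psi_t\|^2$, and $\Gamma^*$ is the trace $\phi_t(\pi)$.

Expansion in the functions $\sin\lambda x$, $\lambda=\frac12,\frac32,\dots$, gives an orthonormal basis of eigenvectors. The eigenvalues $i\omega$ are simple and are given by
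$$
(\lambda^2+1-\omega^2)(1-\omega^2)=1 .
$$
No eigenvector lies in $\ker\Gamma^*$. One branch of frequencies accumulates at $\pm1$, so $E(S)=\{\pm1\}$ and the resolvent is not compact.

By Corollary 4, for every admissible $\sigma$, the closed loop is GAS if and only if $G(i\omega)\ne0$ at all these eigenfrequencies.

## 5. A criterion for non-convergence

All our counterexamples have the following form. Let $J$ be bounded and skew-adjoint, let $Q=Q^*\ge0$ with $\|Q\|<1$, and let $b\in H$. Set
$$
S=J-Q,\qquad A=-1,\qquad B=C=1,\qquad\Gamma=-(S+I)b .
$$
This is a plant, since $-1$ is not in the spectrum of $S$. We have $M=b$ and $P=\frac12$, and the closed loop is
$$
\dot z=-z+\sigma(u),\qquad\dot\eta=S\eta-b\sigma(u),\qquad u=\langle b,\eta\rangle-z/2. \tag{12}
$$

The next lemma shows that a true solution stays close to a sufficiently good approximate one. The left side of (13) is the quantity underlying the Fitzpatrick function of $\sigma$.

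**Lemma 5.** *Let $\xi$ be an $H$-valued, right-continuous, piecewise $C^1$ function on a half-line $[t_*,\infty)$, with finitely many jumps in each bounded interval and with $\|\xi\|\ge1$. Between jumps, suppose that*
$$
\dot\xi=J\xi-bv+f,
$$
*with $v$ and $f$ piecewise continuous. Put $y=\langle b,\xi\rangle$, and suppose that*
$$
\sup_{s\in\mathbb R}\,(\sigma(s)-v(t))(y(t)-s)\le\gamma(t). \tag{13}
$$
*Assume that $\gamma$, $v^2$, $\|f\|$ and $\langle Q\xi,\xi\rangle$ are integrable, and that the norms of the jumps are summable. Then (12) has a solution that does not tend to $0$.*

*Proof.* Start (12) at time $\tau$ from $(0,\xi(\tau))$, and let $D=\frac12z^2+\|\eta-\xi\|^2$. Note that $\langle b,\eta-\xi\rangle=u+z/2-y$. Hence, between jumps,
$$
\begin{aligned}
\dot D&=-z^2+vz+2(\sigma(u)-v)(y-u)-2\langle Q\eta,\eta-\xi\rangle-2\langle f,\eta-\xi\rangle\\
&\le\alpha+2\|f\|\sqrt D,
\end{aligned}
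$$
where $\alpha=\frac14v^2+2\gamma+\frac12\langle Q\xi,\xi\rangle\geq0$.

For $\varepsilon>0$, let $R(t)=(D(t)+\int_t^\infty\alpha+\varepsilon)^{1/2}$. Then $\dot R\le\|f\|$ between jumps. At a jump, $R$ increases by at most the norm of that jump. Since $D(\tau)=0$, letting $\varepsilon\to0$ gives
$$
\sup_{t\ge\tau}\|\eta(t)-\xi(t)\|\le\Big(\int_\tau^\infty\alpha\Big)^{1/2}+\int_\tau^\infty\|f\|+\sum_{t>\tau}\|\xi(t)-\xi(t-)\| .
$$
For large $\tau$ the right side is at most $\frac12$. Then $\|\eta(t)\|\ge\frac12$ for all $t\ge\tau$. ∎

We use two bounds for the supremum in (13):
$$
\sup_s\,\sigma(s)(y-s)\le y\,\sigma(y), \tag{14}
$$
$$
\sup_s\,(\sigma(s)-v)(-s)\le|v|\,s_*\qquad\text{if }s_*>0\text{ and }\sigma(-s_*)\le v\le0. \tag{15}
$$
Both follow from monotonicity. The product in (14) is positive only for $s$ between $0$ and $y$. The product in (15) is positive only for $-s_*<s<0$.

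## 6. Proof of Theorem 3

We build a chain with rapidly decreasing couplings. Without input, the sites oscillate approximately in the pairs $(1,2),(3,4),\dots$. If the input holds the first coordinate at zero, they oscillate in the pairs $(2,3),(4,5),\dots$. A nonlinearity satisfying (6) acts as an almost lossless diode that alternates between these two regimes. This moves the energy along the chain forever.

### The plant

Fix $\beta\in(p,q)$ and $\kappa\in[0,1)$. For $j,k\ge1$ put
$$
V_j=2^{1-j^2},\qquad c_{2j-1}=V_j,\qquad c_{2j}=V_j^\beta,\qquad a_k=c_kc_{k+1},
$$
and let $a_0=c_0=0$. On $H=\ell^2$, with basis $e_1,e_2,\dots$, define
$$
Je_k=a_ke_{k+1}-a_{k-1}e_{k-1},\qquad Q=\kappa\langle\cdot,e_2\rangle e_2,\qquad b=e_1 .
$$
Then $S=J-Q$ is compact, so $E(S)=\{0\}$.

The vector $(S^*)^ke_1$ is a combination of $e_1,\dots,e_{k+1}$ whose last coefficient is nonzero. If $\langle e_1,e^{tS}\xi\rangle=0$ for all $t\geq0$, differentiation at $0$ therefore gives $\xi=0$. So the pair is approximately observable. By Theorem 1(b), the closed loop is GAS for every balanced $\sigma$.

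For $\kappa=0$, $S$ is skew-adjoint. For $\kappa>0$, suppose that $S\varphi=i\omega\varphi$ with $\varphi\ne0$. Taking real parts in $\langle S\varphi,\varphi\rangle$ gives $\varphi_2=0$. Hence
$$
a_{k-1}\varphi_{k-1}-a_k\varphi_{k+1}=i\omega\varphi_k\qquad(k\ge1).
$$
This recursion shows that $\varphi_1\ne0$. The equation for $k=1$ then gives $\omega=0$. It follows that $\varphi_{2j-1}=\varphi_1/V_j$, which is not square summable. So $S$ has no imaginary eigenvalue, and $e^{tS}$ is strongly stable by [10].

### The approximate solution

Define
$$
d_k=\sum_{\substack{1\le l\le k\\ l\equiv k\ (\mathrm{mod}\ 2)}}\frac{c_k}{c_l}\,e_l .
$$
We have $J(e_l/c_l)=c_{l+1}e_{l+1}-c_{l-1}e_{l-1}$ and $c_1=1$. So the sum for $Jd_k$ telescopes:
$$
Jd_k=\begin{cases}a_ke_{k+1},&k\text{ odd},\\ a_ke_{k+1}-c_ke_1,&k\text{ even}.\end{cases} \tag{16}
$$

The numbers $\varepsilon_k=c_{k+2}/c_k=a_{k+1}/a_k$ are summable and at most $1/8$. Moreover $d_{k+2}=e_{k+2}+\varepsilon_kd_k$. Hence $\|d_k\|\le2$, and the numbers $\delta_k=\|d_k-e_k\|$ are summable.

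Put $t_3=0$ and $t_{k+1}=t_k+\pi/(2a_k)$. For $k\ge3$ and $t\in I_k=[t_k,t_{k+1})$, let $\theta=a_k(t-t_k)\in[0,\pi/2)$ and
$$
\xi(t)=\cos\theta\;d_k+\sin\theta\;e_{k+1},\qquad
v(t)=\begin{cases}0,&k\text{ odd},\\-c_k\cos\theta,&k\text{ even}.\end{cases}
$$

We check the hypotheses of Lemma 5 for any $\sigma$ satisfying (6).

*Norm and jumps.* We have $\|\xi\|\ge1$, because $d_k\perp e_{k+1}$ and $\|d_k\|\ge1$. The jump at $t_{k+1}$ is $d_{k+1}-e_{k+1}$, so the jumps are summable.

*The error term.* By (16),
$$
f=\dot\xi-J\xi+e_1v=-\sin\theta\,\big(a_k(d_k-e_k)+a_{k+1}e_{k+2}\big).
$$
Thus $\int_{I_k}\|f\|\le\delta_k+\varepsilon_k$, which is summable.

*Odd intervals.* Let $k=2j-1$. Then $v=0$ and $y=c_k\cos\theta\in[0,c_k]$. By (14) we may take $\gamma=c_k\sigma(c_k)$. For large $j$, (6) gives
$$
\int_{I_k}\gamma=\frac\pi2\,\frac{\sigma(c_k)}{c_{k+1}}\le\frac{\pi K}2\,V_j^{\,q-\beta}.
$$

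*Even intervals.* Let $k=2j$. Then $y=0$ and $-c_k\le v\le0$. Put $s_*=(Kc_k)^{1/p}$. For large $j$, (6) gives $\sigma(-s_*)\le-c_k$. By (15) we may take $\gamma=c_ks_*$. Hence
$$
\int_{I_k}\gamma=\frac{\pi K^{1/p}}2\,\frac{V_j^{\beta/p}}{V_{j+1}},\qquad\int_{I_k}v^2\le\frac\pi2\,\frac{V_j^{\beta}}{V_{j+1}} .
$$

These bounds are summable in $j$. Indeed, $q>\beta>p\geq1$, and $\sum_jV_j^\lambda/V_{j+1}<\infty$ for every $\lambda>1$.

*The damping term.* Since $c_2=1$, we have $\langle\xi,e_2\rangle=-v$ on every $I_k$. So $\langle Q\xi,\xi\rangle=\kappa v^2$ is integrable.

Lemma 5 applies on $[t_k,\infty)$ for large $k$. Hence the closed loop is not GAS. ∎

**Consequence for power laws.** Let $\sigma$ be scalar and cone-bounded, with $\sigma(s)\asymp s^{p_+}$ and $|\sigma(-s)|\asymp s^{p_-}$ as $s\downarrow0$. Then the closed loop is GAS for all single-input plants with (O) and countable $E(S)$ if and only if $p_+=p_-$. Indeed, equal exponents make $\sigma$ balanced. For unequal exponents, apply Theorem 3, after replacing $x$ by $-x$ and $\sigma(s)$ by $-\sigma(-s)$ if necessary.

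## 7. Proof of Theorem 2

Sufficiency in all three rows follows from Theorem 1.

For necessity, let $\mu$ be a symmetric probability measure with compact support in $E$. In the construction of Section 5, take
$$
H=\{g\in L^2(\mu;\mathbb C):g(-\omega)=\overline{g(\omega)}\},\qquad (Jg)(\omega)=i\omega g(\omega),\qquad Q=0,\qquad b=1 .
$$
This is a real Hilbert space with complexification $L^2(\mu;\mathbb C)$. Hence $E(S)\subset\operatorname{supp}\mu\subset E$.

The output $\langle b,e^{tS}g\rangle=\int e^{it\omega}g\,d\mu$ is analytic in $t$. If it vanishes for $t\ge0$, it vanishes on $\mathbb R$, and so $g=0$. Thus (O) holds.

Apply Lemma 5 with $\xi(t)=e^{tJ}b$, $v=0$ and $f=0$. Here $y=\hat\mu$. By (14), the closed loop is not GAS whenever
$$
\int_0^\infty\hat\mu(t)\,\sigma(\hat\mu(t))\,dt<\infty. \tag{17}
$$

**Third row.** Suppose that $E$ has positive measure. Let $\mu$ be normalized Lebesgue measure on a compact symmetric subset of positive measure. Then $\hat\mu\in L^2$ by Plancherel's theorem. So (17) holds for $\sigma=\mathrm{id}$, and in fact for every cone-bounded $\sigma$.

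**Second row.** Suppose that $E$ carries a Rajchman measure. Multiply it by a smooth, compactly supported, nonnegative function that leaves it nonzero. This convolves its Fourier transform with an $L^1$ function, so the result is still Rajchman. Symmetrize and normalize to obtain $\mu$.

For $\lambda>0$, let $F(\lambda)$ be the Lebesgue measure of $\{t\ge0:|\hat\mu(t)|>\lambda\}$. It is finite because $\hat\mu\to0$. Define
$$
\sigma(s)=\operatorname{sgn}(s)\int_0^{|s|}\frac{d\lambda}{1+F(\lambda)} .
$$
This function is odd, strictly increasing and $1$-Lipschitz, hence admissible. Since $|\hat\mu|\le1$, Tonelli's theorem gives
$$
\int_0^\infty\hat\mu\,\sigma(\hat\mu)\,dt\le\int_0^\infty|\sigma(\hat\mu)|\,dt=\int_0^1\frac{F(\lambda)}{1+F(\lambda)}\,d\lambda\le1 .
$$
So (17) holds.

**First row.** By the second row, $E$ must be a $U_0$-set. By Theorem 3 with $\kappa=0$, it cannot contain $0$. ∎

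## 8. Two further consequences

**Linear stability does not imply stability for any superlinear power.** Let $q>1$ and choose $\vartheta\in(\frac1{q+1},\frac12)$. By Salem [18], there is a probability measure with compact Lebesgue null support and $\hat\mu(t)=O(|t|^{-\vartheta})$. Symmetrize it and form the plant of Section 7. By Theorem 1(c), the closed loop is GAS for every nondegenerate $\sigma$. By (17), it is not GAS for any cone-bounded $\sigma$ with $\sigma(s)=O(|s|^q)$ at $0$.

**Collocated systems.** Theorems 1–3 also hold for $\dot\eta=S\eta-b\sigma(b^*\eta)$ with $b\in\mathcal L(\mathbb R^m,H)$, if (3) is replaced by the condition $s\cdot\sigma(s)>0$ for $s\ne0$. In Step 1, obtain $u\to0$ by applying Barbalat's lemma to the integrable function $u\cdot\sigma(u)$. In all other arguments, delete $z$. In particular, nondegeneracy cannot be dropped from the comparison principle of [6, 7], even for a bounded rank-one input operator.
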